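\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathrm{S}(d,\R)_+}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\law}{law}

\title{Finite-dimensional convex sets in Wasserstein geometry and characterizations of $q$-Gaussian measures}
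\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional statistical models on $\R^d$, $d\ge2$, that are convex in Wasserstein geometry and put no restriction on the covariance matrix.
If such a model contains one density with connected open positivity set, then it consists of elliptical distributions with a single generator.
No formula for the densities and no smoothness are assumed, and any finite number of parameters is allowed.
In particular, adding a single non-Gaussian measure to the Gaussian measures makes their convex hull infinite-dimensional.
Among these models, either dual flatness or stability under a nonlinear Fokker--Planck equation singles out the Gaussian and $q$-Gaussian measures.
\footnote[0]{{\bf keywords:} Wasserstein geometry, displacement convexity, elliptical distribution, $q$-Gaussian measure, ridge function.}
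\end{abstract}

\section{Introduction}
The Gaussian measures on $\R^d$ form a finite-dimensional model which is dually flat, convex in Wasserstein geometry \cite{Mc,T1}, and stable under the Fokker--Planck equation.
Convexity reduces optimal transport within the model to matrix computations, and it underlies methods such as Gaussian variational inference \cite{LCBBR}.
It is natural to ask which other models with finitely many parameters are convex.
For instance, can one add parameters for skewness, tails or mixture weights to the Gaussian measures and keep convexity?

The known answers concern families of a prescribed form.
An elliptical family with a fixed generator is convex, because its optimal maps are affine \cite{Ge}.
Takatsu \cite{T2} considered two families with mean and covariance matrix parameters, built from Naudts' $\varphi$-exponential function \cite{N} composed with a quadratic form.
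She proved that the completion of the dually flat one is convex only if $\varphi$ is a power, and that the same restriction is forced on either family by stability under the associated evolution equation.
For location-scatter families, Aldrigo \cite{Al} recently showed that convexity can fail, correcting a statement in \cite{ABCM}.
Del Barrio, Cuesta-Albertos, Matr\'an and Rodr\'iguez-V\'itores \cite[Section~4]{BCMR} showed that such a family must be elliptical if its optimal maps are all affine.
Certain one-dimensional models with a shape parameter were shown not to be convex in \cite{FNM}.

We remove the prescribed form altogether.
Let $M$ be any convex set of finite topological dimension in the Wasserstein space over $\R^d$, $d\geq 2$.
Suppose that $M$ contains one density with connected open positivity set, and that every positive definite matrix is the covariance matrix of some member.
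We prove that \emph{$M$ lies in the closure of a single elliptical family}.
Thus the mean and the covariance matrix are the only possible parameters, and the optimal maps are necessarily affine.
It follows that the Gaussian measures, with their degenerate limits, form a maximal finite-dimensional convex set.
It also follows that an isometric copy of the Gaussian manifold containing such a density consists of elliptical distributions.
If the model is moreover a $\varphi$-exponential family, with arbitrary statistics, or is stable under a nonlinear Fokker--Planck equation, with an arbitrary potential, then $\varphi$ is a power and the model is the space of $q$-Gaussian measures.

The proof tests convexity on geodesics that end at degenerate measures.
This idea appears in \cite[Proposition~4.4]{T2}, where the endpoint is a Dirac measure.
We use measures supported on lines.
The optimal maps to these measures are ridge functions, and finite dimension forces linear relations among them.
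Such relations hold only among polynomials, and a comparison of degrees along a geodesic shows that the polynomials are linear.

Section~2 collects the background.
Section~3 turns finite dimension into a statement about optimal maps (Lemma~\ref{lem:cone}).
In Section~4 we prove the classification (Theorem~\ref{th:main}), show that it has no local version (Proposition~\ref{pr:twist}), and treat dual flatness (Theorem~\ref{th:flat}).
Stability is the subject of Section~5 (Theorem~\ref{th:stable}).

\section{Preliminaries}
\subsection{Wasserstein geometry}
Throughout, $d\ge2$ and $e$ denotes a unit vector in $\R^d$.
Let $(\PP_2,W_2)$ be the quadratic Wasserstein space over $\R^d$, and let $\Sp$ be the set of symmetric positive definite matrices.
We write $m(\mu)$ and $V(\mu)$ for the mean and the covariance matrix of $\mu\in\PP_2$.
The \emph{marginal of $\mu$ along} $w\ne0$ is the law of $\lr{x}{w}$ under $\mu$.
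It is \emph{standardized} by normalizing its mean to $0$ and its variance to $1$.
The space $\Tan_\mu$ is the closure of $\{\nabla\psi\mid\psi\in C_c^\infty(\R^d)\}$ in $L^2(\mu;\R^d)$.
We use the following standard facts.

\begin{theorem}[{\cite[Chapters~6--8]{AGS}, \cite[Chapter~5]{Vi}}]\label{th:ot}\
\begin{enumerate}[{\rm(1)}]
\item Let $\mu,\nu\in\PP_2$ with $\mu$ absolutely continuous.
There is a $\mu$-a.e.\ unique gradient $T_\mu^\nu$ of a convex function that pushes $\mu$ to $\nu$.
It induces the only optimal coupling, and $T_\mu^\nu-\id\in\Tan_\mu$.
The only geodesic from $\mu$ to $\nu$ is $[(1-t)\id+tT_\mu^\nu]_\sharp\mu$, and it is absolutely continuous for $t<1$.
\item If $\mu_k\to\mu$ and $\nu_k\to\nu$ in $\PP_2$, then any sequence of optimal couplings of $\mu_k$ and $\nu_k$ subconverges in $W_2$ to an optimal coupling of $\mu$ and $\nu$.
If $\mu$ is absolutely continuous, then $T_\mu^{\nu_k}\to T_\mu^\nu$ in $L^2(\mu;\R^d)$.
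\item Let a continuous curve $\mu_t$ solve $\partial_t\mu_t+\Div(\mu_tw_t)=0$, with $\|w_t\|_{L^2(\mu_t)}$ locally integrable.
Then $W_2(\mu_s,\mu_t)\le\int_s^t\|w_r\|_{L^2(\mu_r)}dr$.
If the $\mu_t$ are absolutely continuous and $w_t\in\Tan_{\mu_t}$, then $w_t=\lim_{h\to0}(T_{\mu_t}^{\mu_{t+h}}-\id)/h$ in $L^2(\mu_t;\R^d)$ for a.e.\ $t$.
\end{enumerate}
\end{theorem}

If $\nu$ is concentrated on the line $\R e$, then (1) gives
\begin{equation}\label{eq:ridge}
T_\mu^\nu(x)=f(\lr xe)\,e,
\end{equation}
where $f$ is the nondecreasing map between the marginals of $\mu$ and $\nu$ along $e$.

\begin{definition}
A set $M\subset\PP_2$ is \emph{convex} if any two of its points are joined by a geodesic in $M$.
Its \emph{dimension} is its topological (covering) dimension.
A measure is \emph{regular} if it has a density that is positive a.e.\ on a connected open set $\Omega$ and zero a.e.\ outside $\Omega$.
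We say that $M$ \emph{degenerates in every direction} if for each $e$ there are $\mu_k\in M$ with $V(\mu_k)/\tr V(\mu_k)\to e\otimes e$.
\end{definition}

The last condition holds whenever $V(M)\supset\Sp$.
The topological dimension is at most the Hausdorff dimension, so every family with a locally Lipschitz parametrization by a subset of $\R^n$ has finite dimension.
So does every family with a continuous injective parametrization by an open subset of $\R^n$ (see \cite{HW}).

A measure $\sigma\in\PP_2$ is \emph{spherical} if it is $O(d)$-invariant and $V(\sigma)=I_d$.
It generates the \emph{elliptical family}
\[
\EE(\sigma):=\{[x\mapsto v+Lx]_\sharp\sigma\mid v\in\R^d,\ L\in\Sp\},
\]
whose closure $\overline{\EE(\sigma)}$ is obtained by allowing semidefinite $L$.
The optimal map between members of $\EE(\sigma)$ with covariance matrices $V$ and $U$ is affine, and its linear part is the matrix $W\in\Sp$ with $WVW=U$.
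Hence $\EE(\sigma)$ is convex and isometric to the space $\G$ of nondegenerate Gaussian measures \cite{Ge}, and the same holds for the closures.
A measure $\mu$ with $V(\mu)\in\Sp$ is elliptical if and only if all its standardized marginals coincide, as one sees from the characteristic function.
Their common law determines the generator.

\subsection{$\varphi$-exponential function}
Let $\varphi$ be a positive continuous function on $(0,\infty)$.
Following \cite{N}, set $\ln_\varphi(t):=\int_1^t ds/\varphi(s)$.
Its inverse $\exp_\varphi$ is extended by $0$ to the left of its domain and by $\infty$ to the right.
If $\varphi(s)=cs^q$, a probability density $\exp_\varphi(a-b|x|^2)$ with $b>0$ has finite second moment exactly when $q<(d+4)/(d+2)$.
The elliptical family that it generates is the space $\G_q$ of \emph{$q$-Gaussian measures}, and $\G_1=\G$.

\begin{lemma}\label{lem:power}
Let $\rho$ be the density of a spherical measure $\sigma$, finite and continuous on $\R^d\setminus\{0\}$.
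Suppose that for every $\lambda>0$, the function $\ln_\varphi(\lambda\rho)$ is a polynomial of degree at most $2$ on each component of $\{x\neq0\mid\rho(x)>0\}$.
Then $\varphi(s)=cs^q$ with $c>0$ and $q<(d+4)/(d+2)$, and $\EE(\sigma)=\G_q$.
\end{lemma}
\begin{proof}
A component is a shell $\{r_1<|x|<r_2\}$ on which $\ln_\varphi\rho=a-b|x|^2$, and $\rho$ vanishes on its boundary spheres of finite positive radius.
If $b\le0$, then $r_2=\infty$ and $\rho$ is not integrable.
So $b>0$, which forces $r_1=0$.
Hence there is only one component, and $\rho=\exp_\varphi(a-b|x|^2)$.

Let $J$ be an open interval of positive values of $\rho$.
By hypothesis, $\ln_\varphi(\lambda s)$ is an affine function of $\ln_\varphi(s)$ for $s\in J$.
Differentiating, we see that $\varphi(\lambda s)/\varphi(s)$ is independent of $s\in J$, for every $\lambda>0$.
So the continuous function $k(t):=\log\varphi(e^t)$ has increments $k(t+\delta)-k(t)$ independent of $t\in\R$ for all small $\delta$.
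Therefore $k$ is affine.
\end{proof}

\section{Condition of finite dimension}
We first bound the linear span of the optimal maps by the dimension.

\begin{lemma}\label{lem:dim}
Let $M$ be convex of dimension $n<\infty$, and let $\mu\in M$ be absolutely continuous.
Then $\{T_\mu^\nu-\id\mid\nu\in M\}$ spans a space of dimension at most $n$.
\end{lemma}
\begin{proof}
Suppose that $X_j:=T_\mu^{\nu_j}-\id$, $1\le j\le k$, are linearly independent.
Since they lie in $\Tan_\mu$, there are $\psi_i\in C_c^\infty(\R^d)$ with $\int\lr{\nabla\psi_i}{X_j}d\mu=\delta_{ij}$.
Define a bounded continuous map $\Lambda:M\to\R^k$ by $\Lambda_i(\nu):=\int\psi_i\,d\nu-\int\psi_i\,d\mu$.

For $\ve\in(0,1)$ and $t\in[0,1]^k$, put $\mu_0:=\mu$, and let $\mu_j$ be the point at time $\ve t_j$ on the geodesic from $\mu_{j-1}$ to $\nu_j$.
By Theorem~\ref{th:ot}, each $\mu_j$ is an absolutely continuous member of $M$, and $H_\ve(t):=\mu_k$ is continuous in $t$.
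Also $\mu_j\to\mu$ uniformly in $t$ as $\ve\to0$.
Taylor's formula and Theorem~\ref{th:ot}(2) give, uniformly in $t$,
\[
\Lambda_i(\mu_j)-\Lambda_i(\mu_{j-1})
=\ve t_j\int\lr{\nabla\psi_i}{T_{\mu_{j-1}}^{\nu_j}-\id}\,d\mu_{j-1}+O(\ve^2)
=\ve t_j\delta_{ij}+o(\ve).
\]
Fix $\ve$ so small that $|\ve^{-1}\Lambda(H_\ve(t))-t|\le1/8$ on the cube, and let $p$ be the center of the cube.
If $\Lambda':M\to\R^k$ is continuous and $|\Lambda'-\Lambda|\le\ve/8$, then $t\mapsto p+t-\ve^{-1}\Lambda'(H_\ve(t))$ maps the cube into itself.
By Brouwer's theorem, $\Lambda'$ takes the value $\ve p$.
Thus $\ve p$ is a stable value of $\Lambda$, that is, it cannot be avoided by a small uniform perturbation.
A map from a separable metric space of dimension less than $k$ into a $k$-cube has no stable value \cite[Theorem~VI.1]{HW}.
Hence $k\le n$.
\end{proof}

For $M\subset\PP_2$, let $K_0$ be the set of the measures $[x\mapsto a(x-m(\nu))]_\sharp\nu$ with $\nu\in M$ and $a>0$.
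Let $K=K(M)$ be the closure of $K_0$.
It consists of centered measures and is invariant under dilations.

\begin{lemma}\label{lem:cone}
Let $M$ be convex, of finite dimension, and contain an absolutely continuous measure.
Then the absolutely continuous members of $K$ are dense in $K$, and there is an integer $N$ such that the following hold for every such member $\mu$.
\begin{enumerate}[{\rm(1)}]
\item $[\id+tT_\mu^\nu]_\sharp\mu\in K$ for all $\nu\in K$ and $t\ge0$.
\item The functions $\lr{T_\mu^\nu}{w}$, with $\nu\in K$ and $w\in\R^d$, span a subspace of $L^2(\mu)$ of dimension at most $N$.
\end{enumerate}
Moreover, bounded subsets of $K$ are relatively compact.
The set $M$ degenerates in every direction if and only if, for each $e$, $K$ contains a measure of variance one on $\R e$.
\end{lemma}
\begin{proof}
The geodesics issuing from an absolutely continuous member show that such members are dense in $M$.
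Hence those of $K_0$ are dense in $K$.

Translations and dilations of the two measures change an optimal map only by the same operations.
So (1) holds in $K_0$, because $[\id+tT_\mu^\nu]_\sharp\mu$ is a dilation of a centered point on a geodesic of $M$.
For the same reason, Lemma~\ref{lem:dim} shows that for absolutely continuous $\mu\in K_0$ the maps $T_\mu^\nu$, $\nu\in K_0$, span a space of dimension at most $n+1$, where $n=\dim M$.
Both statements pass to $K$ by Theorem~\ref{th:ot}(2).
For the second, note that linear independence of $T_\mu^{\nu_1},\dots,T_\mu^{\nu_k}$ is witnessed by a nonzero determinant $\det(\int\lr{\xi_i}{T_\mu^{\nu_j}}d\mu)$ with bounded continuous fields $\xi_i$, and this persists under approximation.
Thus (2) holds with $N=(n+1)d$.

Fix $\mu$. If $\nu_k$ is bounded in $K$, then $T_\mu^{\nu_k}$ is bounded in a finite-dimensional subspace of $L^2(\mu;\R^d)$.
So it subconverges, and so does $\nu_k$ in $W_2$.
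The last assertion follows from this compactness and the continuity of $V$.
\end{proof}

The next lemma is the classical linear independence of ridge functions modulo polynomials (see \cite{DS,Pi}).

\begin{lemma}\label{lem:ridge}
Let $\Omega\subset\R^d$ be connected and open, and set $I_e:=\{\lr xe\mid x\in\Omega\}$.
Let $g_e\in L^1_{\rm loc}(I_e)$ be given for $e$ in some set of unit vectors.
Suppose that the functions $g_e(\lr xe)$ span a subspace of $L^1_{\rm loc}(\Omega)$ of dimension at most $N$.
Then, except for $e$ on at most $N$ lines, $g_e$ is a.e.\ a polynomial of degree less than $N$.
\end{lemma}
\begin{proof}
Otherwise there are pairwise nonparallel exceptional vectors $e_0,\dots,e_N$ and a relation $\sum_jc_jg_{e_j}(\lr x{e_j})=0$ with, say, $c_0\ne0$.
For $j\ge1$ choose $w_j\perp e_j$ with $\lr{w_j}{e_0}\neq0$.
Applying $\partial_{w_1}\cdots\partial_{w_N}$ gives $g_{e_0}^{(N)}=0$ in the sense of distributions on the interval $I_{e_0}$, a contradiction.
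\end{proof}

We also need the first variation of a monotone rearrangement.
It is a one-dimensional instance of the projection onto the tangent space in \cite[Chapter~8]{AGS}, and we include a proof.

\begin{lemma}\label{lem:rear}
Let $z,\eta$ be square integrable random variables such that $z+\ve\eta$ has an absolutely continuous law for every $\ve\ge0$.
Let $G_\ve$ be the nondecreasing function of $z+\ve\eta$ that has the law of $z$.
Then $(G_\ve-z)/\ve\to\eta-\E[\eta\,|\,z]$ weakly in $L^2$ as $\ve\downarrow0$.
\end{lemma}
\begin{proof}
Put $\xi_\ve:=(G_\ve-z)/\ve-\eta$, so that $\ve\|\xi_\ve\|_2=W_2(\law(z+\ve\eta),\law z)$.
We claim that
\begin{equation}\label{eq:speed}
\limsup_{\ve\downarrow0}\ve^{-1}W_2(\law(z+\ve\eta),\law z)\le\|\E[\eta\,|\,z]\|_2 .
\end{equation}
Both sides are $1$-Lipschitz in $\eta\in L^2$, so for \eqref{eq:speed} we may assume that $\eta$ takes finitely many values $c_j$.
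Let $p_j$ be the density of the law of $z$ restricted to the event $\{\eta=c_j\}$, and put $p_j^s:=p_j(\cdot-sc_j)$.
The density $\sum_jp_j^s$ of $z+s\eta$ solves the continuity equation with velocity $\sum_jc_jp_j^s/\sum_jp_j^s$, whose squared norm is $\int(\sum_jc_jp_j^s)^2/\sum_jp_j^s$.
The integrand is a Lipschitz function of $(p_j^s)_j$, and translations are continuous in $L^1$.
So this norm tends to $\|\E[\eta\,|\,z]\|_2$ as $s\to0$, and Theorem~\ref{th:ot}(3) gives \eqref{eq:speed}.

Let $\xi$ be a weak limit point of $\xi_\ve$.
For $\psi$ with $\psi'\in C_c^\infty(\R)$ we have
\[
0=\ve^{-1}\E[\psi(G_\ve)-\psi(z)]=\E[\psi'(z)(\eta+\xi_\ve)]+O(\ve).
\]
Hence $\E[\xi\,|\,z]=-\E[\eta\,|\,z]$.
Since $\|\xi\|_2\le\|\E[\eta\,|\,z]\|_2$ by \eqref{eq:speed}, we get $\xi=-\E[\eta\,|\,z]$.
\end{proof}

\section{Convexity in Wasserstein geometry}
Our main result is the following.

\begin{theorem}\label{th:main}
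Let $d\ge2$, and let $M\subset\PP_2$ be convex and of finite dimension.
Suppose that $M$ contains a regular measure and degenerates in every direction.
Then there is a regular spherical measure $\sigma$ such that $M\subset\overline{\EE(\sigma)}$.
In particular, the members of $M$ are determined by their means and covariance matrices, and $\dim M\le d(d+3)/2$.
\end{theorem}

\begin{proof}
Let $K$ and $N$ be as in Lemma~\ref{lem:cone}.
Steps 1 and 2 find an elliptical family in $K$.
Steps 3--5 show that $K$ contains nothing else.

\emph{Step 1. Optimal maps from regular members to lines are linear.}
For each $e$ choose $\nu_e\in K$ of variance one on $\R e$, and let $\alpha_e$ be its marginal along $e$.
Call $e$ \emph{good} if there are distinct $e_k\to e$ with $\alpha_{e_k}\to\alpha_e$ in $W_2$.
The set of all pairs $(e,\alpha_e)$ is a separable metric space, so it has at most countably many isolated points.
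Since $d\ge2$, good vectors are therefore dense in the sphere.

Let $\mu\in K$ be regular, with open set $\Omega$.
By \eqref{eq:ridge}, $T_\mu^{\nu_e}=f_e(\lr xe)e$, where $f_e$ is nondecreasing and hence locally bounded on $I_e$.
By Lemmas~\ref{lem:cone}(2) and~\ref{lem:ridge}, $f_e$ is a polynomial of degree less than $N$ for all but finitely many $e$.
If $e$ is good, then $\nu_{e_k}\to\nu_e$, so $f_{e_k}(\lr x{e_k})\to f_e(\lr xe)$ in $L^2(\mu)$.
The square integrable polynomials of degree less than $N$ form a closed subspace of $L^2(\mu)$.
Hence $f_e$ is a polynomial on $I_e$ for \emph{every} good $e$ and \emph{every} regular $\mu\in K$.

Fix such $e$ and $\mu$, and write $f=f_e$.
The map $x\mapsto x+f(\lr xe)e$ is a diffeomorphism of $\Omega$ onto its image.
So it pushes $\mu$ to a regular measure $\mu'$, which lies in $K$ by Lemma~\ref{lem:cone}(1).
Therefore $T_{\mu'}^{\nu_e}=h(\lr xe)e$ with a polynomial $h$.
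Uniqueness of nondecreasing transport maps gives
\[
h(z+f(z))=f(z)
\]
on $I_e$, and hence identically.
If $\deg f\ge2$, comparing degrees shows that $h(u)=au+b$.
Then $(1-a)f(z)=az+b$, which is impossible.
Since both measures are centered and $\alpha_e$ has variance one, $f(z)=cz$ with $c>0$.
We have proved that for every regular $\mu\in K$ and every good $e$:
\begin{enumerate}[(a)]
\item the standardized marginal of $\mu$ along $e$ is $\alpha_e$;
\item $[I_d+t\,e\otimes e]_\sharp\mu\in K$ for all $t\ge0$.
\end{enumerate}

\emph{Step 2. The set $K$ contains an elliptical family.}
As $K$ is closed, (b) holds for all $e$, and the measures in (b) are again regular.
Every $L\in\Sp$ is a positive multiple of a product of matrices $I_d+t\,e\otimes e$ with $t\ge0$.
So $L_\sharp\mu\in K$ for every regular $\mu\in K$.

Fix a regular $\mu\in K$ and a good $e$, and put $\alpha:=\alpha_e$.
Applying (a) to $L_\sharp\mu$ shows that the standardized marginal of $\mu$ along $Le$ is $\alpha$.
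The vectors $Le$ fill the half-space $\{w\mid\lr we>0\}$.
By continuity the same holds along the nonzero vectors of its boundary, which include an antipodal pair.
So $\alpha$ is symmetric, and all standardized marginals of $\mu$ equal $\alpha$.
Thus $\sigma:=[V(\mu)^{-1/2}]_\sharp\mu$ is a regular spherical member of $K$, and $L_\sharp\sigma\in K$ for all $L\in\Sp$.

Let $I$ be the interior of the support of $\alpha$.
Since $\sigma$ is a mixture of uniform measures on spheres, the density of $\alpha$ is locally bounded below on $I$.
In particular $L^2(\alpha)\subset L^1_{\rm loc}(I)$.
From now on $e$ is arbitrary. Set
\[
L_\delta:=e\otimes e+\delta(I_d-e\otimes e).
\]
Letting $\delta\downarrow0$ shows that $K$ contains the measure on $\R e$ with marginal $\alpha$.
For absolutely continuous $\nu\in K$, let $F_e^\nu(y)$ be the nondecreasing function of $\lr ye$ that has law $\alpha$ under $\nu$.
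By \eqref{eq:ridge} and Lemma~\ref{lem:cone}(2),
\begin{equation}\label{eq:span}
\dim\operatorname{span}\{F_e^\nu\mid|e|=1\}\le N\quad\text{in }L^2(\nu).
\end{equation}
It remains to prove that each absolutely continuous $\nu\in K$ belongs to $\EE(\sigma)$, since such measures are dense in $K$.
We fix one. It is not assumed to be regular, so we first carry \eqref{eq:span} over to the support of $\sigma$.

\emph{Step 3. Polynomial conditional expectations.}
Fix $L\in\Sp$. On the probability space $(\R^d,\sigma)$, set
\[
Y(x):=T_{L_\sharp\sigma}^\nu(Lx),\qquad z_e:=\frac{\lr x{Le}}{|Le|},\qquad\eta_e:=\frac{\lr Ye}{|Le|}.
\]
We claim that, for every $e$, $\E[\eta_e\,|\,z_e]$ is a polynomial in $z_e$ of degree less than $N':=N+2d$.

For $\ve\ge0$, the law $\nu^\ve$ of $Lx+\ve Y$ is an absolutely continuous member of $K$.
The variable $G_{e,\ve}:=F_e^{\nu^\ve}(Lx+\ve Y)$ is the nondecreasing function of $z_e+\ve\eta_e$ with law $\alpha=\law z_e$.
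For fixed $\ve>0$, \eqref{eq:span} shows that the functions $(G_{e,\ve}-z_e)/\ve$ span a space of dimension at most $N+d$ as $e$ varies.
Linear independence of finitely many weak limits persists along the approximating sequences, so this bound passes to weak limits.
By Lemma~\ref{lem:rear}, it holds for the functions $\eta_e-\E[\eta_e\,|\,z_e]$.
The $\eta_e$ lie in the span of the $d$ coordinates of $Y$.
Hence the ridge functions $\E[\eta_e\,|\,z_e]$ span a space of dimension at most $N'$.

As $\sigma$ is regular, Lemma~\ref{lem:ridge} proves the claim for all but finitely many $e$.
The conditional expectation operators given $z_e$ are conjugate to one another by rotations, which act strongly continuously on $L^2(\sigma)$.
So $\E[\eta_e\,|\,z_e]$ is continuous in $e$, and the claim holds for all $e$.

\emph{Step 4. The marginals of $\nu$ are polynomial images of $\alpha$.}
Fix $e$, and let $P_e$ be the nondecreasing map from $\alpha$ to the marginal of $\nu$ along $e$.
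Apply Step~3 with $L=L_\delta$, and write $Y_\delta$ for $Y$.
(Degenerations of this kind are used in \cite{CGS} to obtain the Knothe map.)
Here $z_e=\lr xe=:z$ and $\eta_e=\lr{Y_\delta}e$.

As $\delta\downarrow0$, the law of $(L_\delta x,Y_\delta)$ subconverges to an optimal coupling of a measure on $\R e$ and $\nu$.
The $e$-components of such a coupling are monotonically related, and $\alpha$ has no atoms.
So the law of $(z,\lr{Y_\delta}e)$ converges in $W_2$ to that of $(z,P_e(z))$.
Approximating $P_e$ in $L^2(\alpha)$ by bounded continuous functions, we deduce that $\lr{Y_\delta}e\to P_e(z)$ in $L^2(\sigma)$.
Then $\E[\lr{Y_\delta}e\,|\,z]\to P_e(z)$ as well.
The bound $N'$ does not depend on $\delta$, so $P_e$ is a polynomial on $I$.

\emph{Step 5. These polynomials are linear.}
Since $\nu$ is absolutely continuous, $P_e$ is nonconstant.
So it is strictly increasing on $I$, and $F_e^\nu(y)=P_e^{-1}(\lr ye)$.
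Suppose that $\deg P_{e_j}\ge2$ for pairwise nonparallel $e_0,\dots,e_N$.
By \eqref{eq:span} there is a nontrivial relation
\[
\sum_{j=0}^Nc_jP_{e_j}^{-1}(\lr y{e_j})=0\qquad\nu\text{-a.e.}
\]
The measure $\nu$ is concentrated on the open set $\bigcap_j\{y\mid\lr y{e_j}\in P_{e_j}(I)\}$.
After finitely many hyperplanes are removed from this set, all the terms are real analytic.
Some component of what remains has positive $\nu$-measure.
The relation holds on a subset of positive Lebesgue measure of this component, and hence on all of it.
By Lemma~\ref{lem:ridge}, some $P_{e_j}^{-1}$ is a polynomial on an interval.
This is impossible when $\deg P_{e_j}\ge2$.

Thus the standardized marginal of $\nu$ along $e$ is $\alpha$ for all but finitely many $e$, and by continuity for all $e$.
Hence $\nu\in\EE(\sigma)$.
It follows that $K$, and therefore $M$, is contained in $\overline{\EE(\sigma)}$.
\end{proof}

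Since $\overline{\EE(\sigma)}$ is itself convex and of finite dimension, we obtain a criterion for arbitrary models.

\begin{corollary}\label{cor:hull}
Let $A\subset\PP_2$ contain a regular measure and degenerate in every direction.
Then $A$ is contained in a convex set of finite dimension if and only if $A\subset\overline{\EE(\sigma)}$ for some spherical $\sigma$.
In particular, every convex set that contains $\G$ and one measure outside $\overline\G$ has infinite dimension.
\end{corollary}

For example, no convex set of finite dimension contains all mixtures of two Gaussian measures, all skew-normal distributions, or the Student families for two different degrees of freedom.
The same is true of the location-scatter family $\{[x\mapsto v+Lx]_\sharp\mu\mid v\in\R^d,\ L\in\Sp\}$ of any regular $\mu$ that is not elliptical.

The next result is a converse to the isometry in \cite[Proposition~4.3]{T2}. It makes no assumption on covariance matrices.

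\begin{corollary}\label{cor:isom}
If $M\subset\PP_2$ is isometric to $\G$ and contains a regular measure, then $M\subset\overline{\EE(\sigma)}$ for some spherical $\sigma$.
\end{corollary}
\begin{proof}
The set $M$ is convex and of finite dimension, so we only have to show that it degenerates in every direction.
Extend the isometry to $\overline\G$, and let $\iota(v,V)$ be the image of the Gaussian measure with mean $v$ and covariance matrix $V$.
Complete geodesic lines in $\PP_2$ consist of translates of one measure \cite[Section~3]{Kl}.
So, for fixed $V$, the $\iota(v,V)$ are the translates of a centered measure $j(V)$.
All translates occur, because an isometric map of $\R^d$ into itself is onto.
Minimizing over translations shows that $W_2(j(V),j(U))$ is the distance between the centered Gaussian measures with covariance matrices $V$ and $U$.

For unit vectors $u$, dilate $j(t^2u\otimes u)$ by the factor $1/t$ and let $t\to\infty$.
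By the compactness in Lemma~\ref{lem:cone} and the Arzel\`a--Ascoli theorem, along a sequence we obtain limits $\beta_u\in K$ with second moment one and
\[
W_2(\beta_u,\beta_{u'})^2=2-2|\lr u{u'}|.
\]
The product coupling has cost $2$.
By cyclical monotonicity, it is optimal exactly when the two supports span orthogonal subspaces.
So this happens exactly when $u\perp u'$.
Completing $u$ to an orthonormal basis, we see that $\beta_u$ is supported on a line $\ell(u)$.
The map $\ell$ is a continuous self-map of the projective space, and $\ell(u)\perp\ell(u')$ if and only if $u\perp u'$.
Hence $\ell$ is injective, and it is onto by invariance of domain.
Now apply the last assertion of Lemma~\ref{lem:cone} and Theorem~\ref{th:main}.
\end{proof}

Theorem~\ref{th:main} and Corollary~\ref{cor:isom} are global statements. Their local versions are false.

\begin{proposition}\label{pr:twist}
Let $d=2$, and let $C\subset\mathrm S(2,\R)_+$ be compact.
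There is a convex set $M$ of measures with smooth positive densities such that $(m,V)$ is injective on $M$ with image containing $\R^2\times C$, $M$ is isometric to an open subset of $\G$, and $M$ contains measures that are not elliptical.
\end{proposition}
\begin{proof}
Let $\gamma$ be the standard Gaussian measure.
For $\tau\in C_c^\infty((0,\infty))$, let $h(y)$ be the rotation of $y\in\R^2$ by the angle $\tau(|y|)$.
The map $h$ preserves area and $\gamma$, and it commutes with rotations.
For a matrix $L$ with rows $l_1,l_2$, set
\[
X_L(y):=(\lr{l_1}y,\lr{l_2}{h(y)}),\qquad\mu_L:=[X_L]_\sharp\gamma .
\]
Fix $\kappa>2$, and consider only $L$ with $|L|^2<\kappa\det L$, where $|L|$ is the Hilbert--Schmidt norm.
If $\kappa|dh-I_2|\le1/2$ everywhere, then $L^{-1}X_L-\id$ is a compactly supported $1/2$-contraction.
So $X_L$ is a diffeomorphism and $\mu_L$ has a smooth positive density.
As $X_{LR}=X_L\circ R$ for rotations $R$, the measure $\mu_L$ depends only on $LL^\top$.

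Any two of these measures can thus be written as $\mu_L$ and $\mu_{L'}$ with $L'=WL$, $W\in\mathrm S(2,\R)_+$.
Along $L_t:=(1-t)L+tL'$ the norm is convex and $\sqrt{\det L_t}$ is concave, so $L_t$ is admissible.
Since $h$ preserves area and $L^\top L'$ is symmetric,
\[
\sum_{k=1}^2d(X_L)_k\wedge d(X_{L'})_k=\big((L^\top L')_{12}-(L^\top L')_{21}\big)\,dy_1\wedge dy_2=0 .
\]
So $T:=X_{L'}\circ X_L^{-1}$ has a symmetric differential.
Moreover $(1-t)I_2+t\,dT=dX_{L_t}(dX_L)^{-1}$ is invertible for all $t\in[0,1]$, so $dT$ is positive definite.
Hence $T$ is optimal, the geodesic is $\mu_{L_t}$, and $W_2(\mu_L,\mu_{L'})=|L-L'|$.
This is also the distance between $L_\sharp\gamma$ and $L'_\sharp\gamma$.
Let $M$ be the set of all translates of the $\mu_L$.

By the intermediate value theorem, we can take $\tau\not\equiv0$ arbitrarily small in $C^1$, with support in a fixed interval, such that $\int|y|^2\sin\tau(|y|)\,d\gamma=0$.
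Then $\mu_L$ is centered, and $V(\mu_L)$ is $LL^\top$ with its off-diagonal entries multiplied by
\[
c:=\frac12\int|y|^2\cos\tau(|y|)\,d\gamma\in(0,1).
\]
So $(m,V)$ is injective, and its image contains $\R^2\times C$ if we take first $\kappa$ large and then $\tau$ small.
Finally, the coordinates are Gaussian under $\mu_L$, so $\mu_L$ is Gaussian if it is elliptical.
Its density agrees with that of $L_\sharp\gamma$ outside a compact set, so in that case $\mu_L=L_\sharp\gamma$.
Comparing covariance matrices, this fails whenever $\lr{l_1}{l_2}\ne0$.
\end{proof}

\begin{remark}
For $d=1$, every convex set of quantile functions gives a convex model, so $d\ge2$ is needed.
For $k>d$, the empirical measures of $k$ points form a convex set of finite dimension that realizes every covariance matrix.
So the existence of a regular member cannot simply be dropped.
We do not know whether one absolutely continuous member would suffice.
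\end{remark}

We call $M$ a \emph{full convex model} if it is convex, has finite dimension, consists of absolutely continuous measures at least one of which is regular, and realizes every pair $(m,V)\in\R^d\times\Sp$.
By Theorem~\ref{th:main}, the full convex models are exactly the families $\EE(\sigma)$ with $\sigma$ regular.
We now determine which of them carry the dually flat structure of \cite{N}.
A model $M$ of dimension $n$ is a \emph{$\varphi$-exponential family} if there are continuous functions $S_0,\dots,S_n$ on $\R^d$ such that each member has a finite density of the form
\[
\exp_\varphi\Big(S_0+\sum_{i=1}^n\theta_iS_i-\theta_0\Big),\qquad\theta_0,\dots,\theta_n\in\R .
\]

\begin{theorem}\label{th:flat}
A full convex model $M$ is a $\varphi$-exponential family if and only if $\varphi(s)=cs^q$ and $M=\G_q$ for some $c>0$ and $q<(d+4)/(d+2)$.
\end{theorem}
\begin{proof}
For the ``if'' part, take $S_0=0$ and the monomials of degrees one and two.

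Conversely, we have $M=\EE(\sigma)$ and $n=d(d+3)/2$.
Let $\tilde\rho$ be the density of a dilation of $\sigma$.
It is continuous and radial.
Set $U:=\ln_\varphi\tilde\rho$ on a component $\Omega$ of $\{x\neq0\mid\tilde\rho(x)>0\}$.
On any open $\omega\Subset\Omega$, the differences $U(\cdot-a)-U$ with small $a$ belong to the span of $1,S_1,\dots,S_n$.
Taking limits of finite differences, so do all distributional derivatives of $U$ of positive order.
Hence these derivatives and the constants span a space of dimension at most $n+1$ on $\Omega$.

A basis of this space solves a first order system with constant coefficients in each variable, so $U$ is an exponential polynomial.
Its finite set of frequencies in $\mathbb C^d$ is $SO(d)$-invariant and therefore contains at most $0$.
So $U$ is a polynomial in $|x|^2$, say of degree $2k$ in $x$.
If $k\ge2$, the derivatives of orders $1$, $2$ and $2k-1$ and the constants have the distinct degrees $2k-1$, $2k-2$, $1$ and $0$.
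They provide $d+d(d+1)/2+d+1>n+1$ linearly independent functions, a contradiction.
So $\deg U\le2$.
As this holds for every dilation of $\sigma$, Lemma~\ref{lem:power} applies.
\end{proof}

\section{Stability under an evolution equation}
Assume that $\Pi(r):=\int_0^r s\,ds/\varphi(s)$ is finite for $r<\infty$ and tends to $\infty$ with $r$, as it does for the functions $\varphi$ treated in \cite[Sections~4,~5]{T2}.
For any $\Psi\in C^1(\R^d)$, we consider
\begin{equation}\label{eq:flow}
\frac{\partial\rho}{\partial t}=\Div\big(\rho\nabla(\ln_\varphi\rho+\Psi)\big)=\Div\big(\nabla\Pi(\rho)+\rho\nabla\Psi\big).
\end{equation}
We read this equation as a Wasserstein gradient flow, as in \cite{AGS}.
A \emph{solution} is a $W_2$-continuous curve of densities $\rho_t$, $0\le t<t_0$, that solves the continuity equation with a velocity $w_t\in\Tan_{\rho_t}$ whose norm is locally integrable on $(0,t_0)$, and such that for a.e.\ $t$,
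\[
\Pi(\rho_t)\in W^{1,1}_{\rm loc}(\R^d),\qquad-\rho_tw_t=\nabla\Pi(\rho_t)+\rho_t\nabla\Psi .
\]
A model is \emph{stable} if each of its members is the initial value of a solution that stays in the model for some positive time.

\begin{theorem}\label{th:stable}
A full convex model $M$ is stable under \eqref{eq:flow} if and only if $\Psi$ is a polynomial of degree at most $2$, $\varphi(s)=cs^q$ and $M=\G_q$ for some $c>0$ and $q<(d+4)/(d+2)$.
\end{theorem}
\begin{proof}
The ``if'' part is the computation behind \cite[Proposition~5]{OW}.
On the support of a $q$-Gaussian measure with mean $v$ and covariance matrix $V$, the field $-\nabla(\ln_\varphi\rho+\Psi)$ has the form $b+A(x-v)$ with $A$ symmetric.
Both $b$ and $A$ depend smoothly on $(v,V)$.
Solving $\dot v=b$, $\dot V=AV+VA$ gives a solution in $\G_q$.

Conversely, let $M=\EE(\sigma)$ be stable, and let $\rho$ be the density of $\sigma$.
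Optimal maps in $M$ are affine, so by Theorem~\ref{th:ot}(3) the velocity of a solution in $M$ is affine for a.e.\ $t$.
Write $\rho_{v,L}$ for the density of $[y\mapsto v+Ly]_\sharp\sigma$.
Since solutions start at every member, there is a dense set of pairs $(v,L)$ for which $\Pi(\rho_{v,L})\in W^{1,1}_{\rm loc}$ and
\[
\nabla\Pi(\rho_{v,L})+\rho_{v,L}\nabla\Psi=\rho_{v,L}\cdot(\text{an affine field}).
\]
A radial function in $W^{1,1}_{\rm loc}$ is continuous away from the origin.
Hence $\rho$ is finite and continuous there, and $O:=\{y\ne0\mid\rho(y)>0\}$ is open.
Put $\lambda:=1/\det L$.
By the chain rule, the function
\begin{equation}\label{eq:quad}
y\mapsto\ln_\varphi(\lambda\rho(y))+\Psi(v+Ly)
\end{equation}
has an affine gradient on $O$, so its third distributional derivatives vanish on $O$.
This last property passes to limits and therefore holds for all $(v,L)$.

The first term of \eqref{eq:quad} does not depend on $v$.
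So the distribution $D^3\Psi$ on $\R^d$ is invariant under translations, and is a constant tensor.
Then $D^3\ln_\varphi(\lambda\rho)$ is a constant tensor on $O$.
It is also odd, since $\rho$ is even, and so it vanishes.
Consequently $D^3\Psi=0$, and $\ln_\varphi(\lambda\rho)$ is a polynomial of degree at most $2$ on each component of $O$, for every $\lambda>0$.
Lemma~\ref{lem:power} completes the proof.
\end{proof}

Theorems~\ref{th:flat} and~\ref{th:stable} together give the following characterization.

\begin{corollary}
For a full convex model $M$ on $\R^d$, $d\ge2$, the following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $M$ is a $\varphi$-exponential family for some $\varphi$.
\item $M$ is stable under \eqref{eq:flow} for some $\varphi$ and $\Psi$.
\item $M$ is the space of Gaussian measures or a space of $q$-Gaussian measures.
\end{enumerate}
\end{corollary}

\end{document}
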